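\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\NR}[1]{N^1(#1)_{\mathbb{R}}}
\newcommand{\NQ}[1]{N^1(#1)_{\mathbb{Q}}}
\newcommand{\PicQ}[1]{\Pic(#1)_{\mathbb{Q}}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

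\title[The Lefschetz theorem for Mori dream spaces]{The Lefschetz theorem for Mori dream spaces via integral dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Jow proved that if $X$ is a smooth Mori dream space of dimension $\ge 4$ with small
 unstable locus, then a smooth ample divisor $Y\subset X$ is a Mori dream space with the
 same nef cone, whose Mori chambers are unions of those of $X$. We give a short proof of
 this theorem. Serre vanishing and the finiteness of normalization show that the Cox ring
 of $Y$ is a finite module over that of $X$, and the statements about cones and chambers
 are then read off from an equation of integral dependence. The comparison of $X$ with
 $Y$ uses no GIT quotients, descent, or characteristic spaces.
\end{abstract}

\maketitle

\section*{Introduction}

This note gives a short proof of Jow's Lefschetz hyperplane theorem for Mori dream
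spaces \cite[Theorem~6]{Jow}.

Let $X$ be a normal $\QQ$-factorial complex projective variety with $\PicQ{X}=\NQ{X}$.
Line bundles $L_1,\ldots,L_r$ forming a basis of $\PicQ{X}$ determine a \emph{Cox ring}
\[
  R=\bigoplus_{\mm\in\ZZ^r}H^0(X,\LL^\mm),\qquad
  \LL^\mm=L_1^{m_1}\otimes\cdots\otimes L_r^{m_r},
\]
and $X$ is a \emph{Mori dream space} if $R$ is finitely generated \cite{HK}. Call a line
bundle $L$ \emph{effective} if some positive power of it has a nonzero section. Such an
$L$ defines a rational map
\[
  \phi_L\colon X\dashrightarrow \Proj R(X,L),\qquad R(X,L)=\bigoplus_{n\ge 0}H^0(X,L^n).
\]
Two effective line bundles are \emph{Mori equivalent} if their maps agree up to an
isomorphism of the targets. Since $\phi_L$ is unchanged when $L$ is replaced by a
positive power, this is a relation on the effective classes in $\NQ{X}$. The \emph{Mori
chambers} are the closures in $\NR{X}$ of the equivalence classes with nonempty interior.

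\begin{definition}[Jow]
 Let $X$ be a Mori dream space with Cox ring $R$, let $V=\Spec R$, and let $\chi$ be the
 class of an ample line bundle $H$ of the form $\LL^\mm$. The \emph{unstable locus}
 $V^{\mathrm{un}}_\chi\subset V$ is the common zero set of the subspaces
 $H^0(X,H^n)\subset R$, $n>0$. One says that $X$ has \emph{small unstable locus} if
 \begin{equation} \label{e:*}
   \dim V^{\mathrm{un}}_\chi\le \dim V-3. \tag{$\ast$}
 \end{equation}
\end{definition}

This is the unstable locus in the sense of GIT, for the torus action given by the grading
of $R$ and the character $\chi$. We fix throughout one basis and one $H$ for which
\eqref{e:*} holds.

\begin{theorem}[Jow] \label{t:main}
 Suppose that $X$ is a smooth Mori dream space with small unstable locus, that
 $\dim X\ge 4$, and that $Y\subset X$ is a smooth ample divisor. Then:
 \begin{enumerate}[\upshape (i)]
  \item $Y$ is a Mori dream space;
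  \item restriction is an isomorphism $\NR{X}\to\NR{Y}$;
  \item under this isomorphism, every Mori chamber of\/ $Y$ is a union of Mori chambers
   of $X$;
  \item under this isomorphism, $\Nef(X)=\Nef(Y)$.
 \end{enumerate}
\end{theorem}

In Jow's terminology, (i)--(iii) say that $Y$ is a \emph{Mori dream hypersurface}.
Part~(ii) is the classical Lefschetz theorem. In Section~\ref{s:ThmPf} we deduce the
other three parts from a single finiteness statement, whose proof takes two paragraphs
and is given in Section~\ref{s:PropPf}:

\begin{proposition} \label{p:finite}
 If $X$ is a Mori dream space with small unstable locus and $Y\subset X$ is a prime
 divisor, then
 \[
   S=\bigoplus_{\mm\in\ZZ^r}H^0(Y,\LL^\mm|_Y)
 \]
 is a finitely generated $R$-module.
\end{proposition}

One cannot shorten the argument by showing that $R\to S$ is surjective, because this can
fail under the hypotheses of Theorem~\ref{t:main}.

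\begin{example} \label{ex}
 Let $M$ be a projective hyperk\"ahler sixfold whose Picard group is generated by an ample
 bundle $\OO_M(1)$, for instance a very general polarized deformation of the Hilbert
 scheme of three points on a K3 surface \cite{Bea}. A smooth $X\in|\OO_M(d)|$ has Picard
 group generated by $\OO_X(1)$. It is therefore a Mori dream space, and its unstable locus
 is the vertex of the six-dimensional cone $V$. Kodaira vanishing on $M$ gives
 $H^1(X,\OO_X(d))\cong H^2(M,\OO_M)=\CC$. Take $e>0$ so large that
 $H^1(X,\OO_X(d+e))=0$ and $|\OO_X(e)|$ has a smooth member $Y$. Then the cokernel of
 $R\to S$ in degree $d+e$ is $H^1(X,\OO_X(d))\neq 0$.
\end{example}

\begin{remark}
 Jow's proof presents $X$ as a GIT quotient of $V$, and $Y$ as a GIT quotient of a
 hypersurface in $V$. With the help of Kempf's descent lemma he checks the hypotheses of
 \cite[Theorem~2.3]{HK}. That theorem gives (i) and identifies Mori chambers with GIT
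 chambers, and (iii) and (iv) follow by varying the linearization. Here all of these
 steps are replaced by Proposition~\ref{p:finite} and equation~\eqref{e:int} below. From
 \cite{HK} we need only the existence of the chamber decomposition to which (iii) refers
 (Theorem~\ref{t:HK}). It enters in the last paragraph of Section~\ref{s:ThmPf}, to pass
 from equivalence classes to their closures.
\end{remark}

\begin{remark}
 The results closest to Proposition~\ref{p:finite} are those of Hausen \cite[\S 2]{Hau},
 Artebani--Laface \cite[Theorem~2.1]{AL} and Herrera--Laface--Ugaglia
 \cite[Theorem~1]{HLU}. They compute the Cox ring of a subvariety by identifying its
 characteristic space, and do not reprove (iii) or (iv). Example~\ref{ex} shows that the
 presentation of $S$ as a quotient of $R$ in \cite[Remark~2.4]{AL} requires a normality
 hypothesis such as the one made in \cite{HLU}.

 Several ingredients of our proof have been used before. Extending functions across a set
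 of codimension two is the way \eqref{e:*} is exploited in \cite{Jow} and \cite{AL}, and
 passing to the normalization appears in \cite[\S 2]{HLU}. That sections on $Y$ become
 restrictions after clearing denominators is observed in \cite{HLU} and
 \cite[\S 1.2]{PIS}. Jow uses a homogeneous integral equation for another purpose, to
 prove that $V$ is normal \cite[Proposition~1.12]{Jow}. Finally, when all extremal
 contractions of $X$ are of fiber type and of relative dimension $\ge 2$, Wang
 \cite[Theorem~1.1]{Wan} avoids GIT by taking Stein factorizations of their restrictions
 to $Y$. Our description of $\phi_{L|_Y}$ is an analogue of this for rational maps. What
 we add is the observation that integrality of $S$ over $R$ can be checked directly and
 accounts for the whole theorem.
\end{remark}

\section{Section rings and Mori chambers} \label{s:prelim}

Here we fix notation and state the results to be quoted. Besides Theorems~\ref{t:Lef}
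and~\ref{t:HK}, we use Serre vanishing, Krull's principal ideal theorem, the finiteness of
the normalization of an affine variety, and the fact that a rational function on a normal
variety is regular if it is regular outside a closed set of codimension $\ge 2$
\cite[III.5.3, I.1.11A, I.3.9A, II.6.3A]{Har}.

\begin{notation} \label{n:charts}
 Let $L$ be a line bundle on a projective variety $X$. Its \emph{stable base locus}
 $\BB(L)$ is the common zero set of all sections of all positive powers of $L$. Thus $L$
 is effective if and only if $\BB(L)\ne X$, and in that case $\phi_L$ is a morphism on
 $X\setminus\BB(L)$. For $0\ne f\in H^0(X,L^n)$ with $n>0$, put $X_f=\{f\neq 0\}$. By
 \cite[II.5.14]{Har}, the degree-zero part of $R(X,L)[1/f]$ is
 \[
   R(X,L)_{(f)}=H^0(X_f,\OO_X)\subset\CC(X),
 \]
 and $\phi_L$ is given by these inclusions. If $X$ is normal, this ring is an intersection
 of normal local rings, so it is integrally closed in $\CC(X)$.
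\end{notation}

\begin{defn} \label{d:norm}
 Let $\psi\colon Y\dashrightarrow Z$ be a dominant rational map of varieties. The
 \emph{normalization of $Z$ in $\CC(Y)$} is the scheme $Z'$ over $Z$ whose part over an
 affine open set $U\ne\emptyset$ is the spectrum of the integral closure of $\OO_Z(U)$ in
 $\CC(Y)$. Since integral closure commutes with localization, $Z'$ may be computed on any
 affine open cover. The inclusions into $\CC(Y)$ define a rational map
 $Y\dashrightarrow Z'$, which depends only on $\psi$.
\end{defn}

\begin{thm}[Lefschetz; {\cite[Examples~3.1.24 and 3.1.25]{Laz}}] \label{t:Lef}
 A smooth ample divisor $Y$ in a smooth complex projective variety $X$ of dimension
 $\ge 4$ is irreducible, and restriction gives isomorphisms $\Pic(X)\to\Pic(Y)$ and
 $N^1(X)\to N^1(Y)$.
\end{thm}

\begin{thm}[{\cite[Propositions~1.11(2) and 2.9]{HK}}] \label{t:HK}
 A Mori dream space has finitely many Mori chambers. They are closed convex cones with
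 pairwise disjoint nonempty interiors, and their union is the pseudo-effective cone.
\end{thm}

\section{Proof of Theorem~\ref{t:main}} \label{s:ThmPf}

\begin{proof}[Proof of Theorem~\ref{t:main}]
 Theorem~\ref{t:Lef} gives (ii). It also shows that $\PicQ{Y}=\NQ{Y}$ and that $S$ is a
 Cox ring of $Y$. By Proposition~\ref{p:finite} this ring is finite over $R$, hence
 finitely generated, which is (i).

 Every line bundle on $X$ has a positive power of the form $\LL^\mm$, so for (iii) and
 (iv) we need only consider bundles $L$ of this form. Each $\sigma\in H^0(Y,L^n|_Y)$ is
 integral over $R$. Taking the homogeneous component of an integral equation in the degree
 of its leading term, we obtain
 \begin{equation} \label{e:int}
   \sigma^d+a_1|_Y\,\sigma^{d-1}+\cdots+a_d|_Y=0,\qquad a_i\in H^0(X,L^{ni}).
 \end{equation}
 If $n>0$, then all the $a_i$ vanish on $\BB(L)$, so $\sigma$ vanishes on $\BB(L)\cap Y$.
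 The inclusion $\BB(L|_Y)\subset\BB(L)$ being trivial, we get
 \begin{equation} \label{e:B}
   \BB(L|_Y)=\BB(L)\cap Y.
 \end{equation}

 \smallskip
 \emph{Nef cones.} Nef classes restrict to nef classes. Conversely, if $L|_Y$ is ample,
 then $\BB(L)$ misses $Y$ by \eqref{e:B}. Every irreducible curve in $X$ meets the ample
 divisor $Y$, so none lies in $\BB(L)$, and $L$ is nef. Since $\Nef(Y)$ is the closure of
 the set of rational ample classes, (iv) follows.

 \smallskip
 \emph{Effective cones.} If $L|_Y$ is effective, so is $L$ by \eqref{e:B}. Conversely, if
 $L$ is effective, write a positive power of it as $\OO_X(E+jY)$, where $j\ge 0$ and $E$
 is an effective divisor not containing $Y$. A multiple of $Y$ is base point free, so
 $\BB(L)\subset E$. Thus $Y\not\subset\BB(L)$ and $L|_Y$ is effective. In particular $X$
 and $Y$ have the same pseudo-effective cone.

 \smallskip
 \emph{Mori equivalence.} Let $L$ be effective. As $Y\not\subset\BB(L)$, the map $\phi_L$
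 restricts to $Y$. Let $Z$ be the closure of $\phi_L(Y)$. We claim that $\phi_{L|_Y}$ is
 the map from $Y$ to the normalization of $Z$ in $\CC(Y)$.

 Put $S_L=R(Y,L|_Y)$ and let $A_L\subset S_L$ be the image of $R(X,L)$, so that
 $Z=\Proj A_L$. Let $f$ run over the nonzero homogeneous elements of $A_L$ of positive
 degree. The charts $\Spec (A_L)_{(f)}$ cover $Z$. By \eqref{e:int}, a prime ideal of $S_L$
 containing every $f$ contains all homogeneous elements of positive degree, so the charts
 $\Spec (S_L)_{(f)}$ cover $\Proj S_L$. Dividing \eqref{e:int} by a power of $f$ shows that
 $(S_L)_{(f)}$ is integral over $(A_L)_{(f)}$. It is also integrally closed in $\CC(Y)$,
 because $Y$ is normal (Notation~\ref{n:charts}). Hence it is the integral closure of
 $(A_L)_{(f)}$ in $\CC(Y)$, which proves the claim.

 So $\phi_L$ determines $\phi_{L|_Y}$: Mori equivalent bundles on $X$ have Mori equivalent
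 restrictions to $Y$.

 \smallskip
 \emph{Mori chambers.} Taking closures, we see that every chamber of $X$ lies in a chamber
 of $Y$. We now apply Theorem~\ref{t:HK}. Let $x$ be an interior point of a chamber $C$ of
 $Y$. No other chamber of $Y$ contains $x$, since chambers are the closures of their
 interiors and these are disjoint. As $x$ is pseudo-effective on $X$, it belongs to some
 chamber of $X$, which must then lie in $C$. Thus the finitely many chambers of $X$
 contained in $C$ cover the interior of $C$. Being closed, they cover $C$, and (iii) is
 proved.
\end{proof}

\section{Proof of Proposition~\ref{p:finite}} \label{s:PropPf}

\begin{proof}[Proof of Proposition~\ref{p:finite}]
 The rings $R$ and $S$ are domains, since they embed in Laurent polynomial rings over
 $\CC(X)$ and $\CC(Y)$. Let $A\subset S$ be the image of $R$, and choose a homogeneous
 $s\in R$ whose divisor is $kY$ for some $k>0$. If a homogeneous $g\in R$ vanishes on $Y$,
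 then $s$ divides $g^k$. Hence $A=R/\sqrt{sR}$, and $\dim A=\dim V-1$. Let $\bar A$ be the
 integral closure of $A$ in its fraction field, and let $W=\Spec\bar A$. The natural map
 $\nu\colon W\to V$ is finite, so by \eqref{e:*} the set $\nu^{-1}(V^{\mathrm{un}}_\chi)$
 has codimension $\ge 2$ in the normal variety $W$.

 Let $\sigma\in H^0(Y,\LL^\mm|_Y)$, and let $w$ be a point of $W$ outside
 $\nu^{-1}(V^{\mathrm{un}}_\chi)$. By the definition of $V^{\mathrm{un}}_\chi$, some
 $f\in H^0(X,H^n)$ with $n>0$ is nonzero at $\nu(w)$. For $j\gg0$ Serre vanishing gives
 $H^1(X,\mathcal{I}_Y\otimes\LL^\mm\otimes H^{nj})=0$, so the section $(f|_Y)^j\sigma$
 extends to $X$; that is, it lies in $A$. Therefore $\sigma$ belongs to the fraction field
 of $A$, and as a rational function on $W$ it is regular at $w$. This holds for all $w$
 outside a closed set of codimension $\ge 2$, so $\sigma\in\bar A$. Thus $S$ is a submodule
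 of the finitely generated $R$-module $\bar A$, and it is finitely generated because $R$ is
 Noetherian.
\end{proof}

\end{document}
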